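# A formula that recovers a finite poset $A$ from $A^A$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farley and Grätzer proved that $A^A\cong B^B$ implies $A\cong B$ for finite nonempty posets, and Grätzer gave two shorter proofs. We give a simpler one. Unless $A$ is an antichain, the number of homomorphisms from a connected digraph to $A$ equals $p/(q-r)$, where $p,q,r$ are three integers read off from $A^A$. By Lovász's counting argument, these numbers determine $A$. The proof is self-contained. It needs no factorization theory, no ordering of isomorphism types, no averaging, and no bookkeeping of multiplicities.

## 1. Introduction

All posets are finite. We write $X+Y$ for the disjoint sum, $X\times Y$ for the direct product, and $X^Y$ for the set of order-preserving maps $Y\to X$, ordered pointwise.

**Theorem 1** (Farley and Grätzer [6]). *If $A$ and $B$ are finite nonempty posets and $A^A\cong B^B$, then $A\cong B$.*

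### Previous results

Duffus and Wille [3] proved the theorem for connected $A$ and $B$, and Duffus [1, p. 90] asked about the general case. Farley settled the cases where one of the posets is connected [4] or has height at most one [5].

I know of three proofs of the full theorem. Each applies a height-lowering "logarithm" to intervals of maximum height, and each meets the same obstacle. The poset $A$ may have many such intervals, with different logarithms, and an interval of $A^A$ may use a different one on each component of $A$.

- Farley and Grätzer [6] *select* one interval. To do so they construct a linear ordering of isomorphism types, using Hashimoto's refinement theorem and McKenzie's normal form. The method is extended to other exponential terms in [6, 8].
- Grätzer's first short proof [7, §3] *averages* over the intervals. It works in an algebra of rational combinations of posets and proves a cancellation law there.
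- The second short proof [7, §4], credited there to ChatGPT, *adds* the intervals. It tracks the resulting multiplicities through three invariants and eliminates them by a separate proof that $|A|=|B|$.

The two proofs in [7] are, to my knowledge, the simplest so far.

### What is new

We first turn each logarithm into an integer, and then take the largest of these integers. Integers are already ordered, ties do no harm, and a maximum ignores repetitions. The obstacle therefore disappears, and the reconstruction becomes a single formula.

A **root** of a nonempty poset $X$ is the least element of a chain of maximum length in $X$. Roots are minimal elements. For $x\in X$, write $[x,u)=\{t: x\le t<u\}$ and put
$$
L(x)=\{u>x:\ [x,u)\text{ has a greatest element}\},
$$
**ordered by the reverse of the order of $X$**. This poset may be empty.

A *digraph* is a finite nonempty set with a binary relation, whose pairs are called arcs. For a digraph $Z$, let $\hom(Z,X)$ be the number of maps $\varphi\colon Z\to X$ with $\varphi(p)\le\varphi(q)$ for every arc $(p,q)$. Fix a digraph $Z$ that is connected when directions are ignored. Put $w(X)=\hom(Z,X)$, and for nonempty $X$ define a poset and an integer:
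$$
X'=\sum_{x\text{ a root of }X}L(x),
\qquad\qquad
\lambda(X)=\max_{x\text{ a root of }X}w\bigl(L(x)\bigr).
$$

**Theorem 2.** *Let $A$ be a finite poset that is not an antichain, and let $E=A^A$. Then $E'$ and $E''$ are nonempty, and for every connected digraph $Z$,*
$$
\hom(Z,A)=\frac{\lambda(E)}{\lambda(E')-\lambda(E'')},
$$
*where the denominator is positive.*

For example, let $C_n$ be the $n$-element chain, and let $Z$ be a single point, so that $w(X)=|X|$. For $A=C_3$ we find $E'\cong C_3\times C_2$ and $E''\cong C_2+C_1$. The formula reads $3=6/(3-1)$.

The new contribution is Theorem 2 and its proof in §3. The idea of iterating a height-lowering logarithm comes from [6], and the use of homomorphism counts for this problem comes from [7]. Our three lemmas are versions of known facts, and all are proved in full. The description of roots in Lemma 4 corresponds to [4, Lemma 15]. The formulas for $L$ in Lemmas 3 and 4 are forms of the logarithmic property of Duffus and Rival [2]; compare [7, Lemmas 2.5 and 2.6]. Lemma 5 is due to Lovász [9].

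## 2. Roots of products and powers

In this section $X$ and $Y$ are nonempty. The length of a chain is its number of steps.

**Lemma 3.** *The roots of $X\times Y$ are the pairs $(x,y)$ of roots, and $L(x,y)\cong L(x)+L(y)$.*

*Proof.* The greatest length of a chain starting at $(x,y)$ is the sum of the corresponding lengths for $x$ and $y$. This gives the first claim.

If $u>x$ and $v>y$, then $[(x,y),(u,v))$ contains $(u,y)$ and $(x,v)$ but no common upper bound of them, so $(u,v)\notin L(x,y)$. Hence $L(x,y)$ consists of $L(x)\times\{y\}$ and $\{x\}\times L(y)$. There are no comparabilities between these two parts. ∎

**Lemma 4.** *Let $Y_1,\dots,Y_c$ be the connected components of $Y$.*

(a) *A constant map whose value is a root of $X$ is a root of $X^Y$. Every root of $X^Y$ is constant on each $Y_i$, and its values are roots of $X$.*

(b) *If $f\in X^Y$ has the constant value $x_i$ on each $Y_i$, then $L(f)\cong\sum_i Y_i\times L(x_i)$.*

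*Proof.* (a) Let $x_0<\dots<x_h$ be any longest chain in $X$. Each step of a chain in $X^Y$ raises the value at some point, and the value at a given point can rise at most $h$ times. So chains in $X^Y$ have length at most $h|Y|$.

This length is attained from the constant map $x_0$: repeatedly choose a point that is maximal among those whose value is not yet $x_h$, and raise its value from $x_j$ to $x_{j+1}$. Thus the constant map $x_0$ is a root.

If $f$ is any root, then along a longest chain starting at $f$ every value rises $h$ times. So every $f(y)$ is a root of $X$. Comparable roots are equal, so $f$ is constant on each $Y_i$.

(b) For $y\in Y$ and $u>f(y)$, let $f_{y,u}$ take the value $u$ at all $z\ge y$ and agree with $f$ elsewhere. Since $f$ is constant on components, $f_{y,u}$ is order-preserving and $f_{y,u}>f$. For every $g\ge f$ in $X^Y$,
$$
f_{y,u}\le g\iff u\le g(y). \tag{$*$}
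$$

Let $g\in L(f)$, and let $k$ be the greatest element of $[f,g)$. Choose $y$ with $k(y)<g(y)$, and put $u=g(y)$. By $(*)$, $f_{y,u}\le g$ but $f_{y,u}\not\le k$. Hence $g=f_{y,u}$.

Now consider any map $g=f_{y,u}$. Lowering its value at $y$ to $t\in[f(y),u)$ gives a map $g_t\in[f,g)$, and these maps form a copy of $[f(y),u)$. Every $k\in[f,g)$ has $k(y)<u$ by $(*)$, so $k\le g_{k(y)}$. Therefore $[f,g)$ has a greatest element if and only if $[f(y),u)$ has one.

Thus $L(f)$ consists exactly of the maps $f_{y,u}$ with $u\in L(f(y))$. By $(*)$ again,
$$
f_{y,u}\le f_{z,v}\ \text{ in }X^Y\iff z\le y\ \text{ in } Y\ \text{ and }\ u\le v\ \text{ in }X.
$$
Since $L$ carries the reversed order, $(y,u)\mapsto f_{y,u}$ is an isomorphism from $\sum_iY_i\times L(x_i)$ onto $L(f)$. ∎

## 3. Proof of Theorem 2

We have $w(X\times Y)=w(X)w(Y)$ and, because $Z$ is connected, $w(X+Y)=w(X)+w(Y)$. Constant maps show that $w(X)>0$ for nonempty $X$. Since $A$ is not an antichain, every root $a$ of $A$ has an upper cover, and this cover lies in $L(a)$. So $A'$ is nonempty and $\lambda(A)>0$.

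Write $X\sim Y$ if $X$ and $Y$ have the same connected components up to isomorphism, *ignoring multiplicities*. The roots of a poset are the roots of its tallest components, and $L(x)$ depends only on the component of $x$. So for nonempty posets, $X\sim Y$ implies $\lambda(X)=\lambda(Y)$ and $X'\sim Y'$.

**The value $\lambda(E)$.** Let $A_1,\dots,A_c$ be the components of $A$. By Lemma 4, each root $f$ of $E$ has $L(f)\cong\sum_iA_i\times L(a_i)$ for some roots $a_i$ of $A$, and every choice with $a_1=\dots=a_c$ occurs. Maximizing $\sum_i w(A_i)\,w(L(a_i))$ gives
$$
\lambda(E)=w(A)\,\lambda(A). \tag{1}
$$

**The value $\lambda(E')$.** By the same description, $E'$ is a sum of the posets $A_i\times L(a)$, where $1\le i\le c$ and $a$ is a root of $A$, each taken at least once. So $E'\sim A\times A'$, which is nonempty. By Lemma 3,
$$
\lambda(E')=\lambda(A)+\lambda(A'). \tag{2}
$$

**The value $\lambda(E'')$.** Lemma 3 also gives $E''\sim(A\times A')'\sim A'+A''$, which is nonempty. A nonempty chain of $A''$ lies in some $L(r)$ with $r\in A'$, and adding $r$ to it gives a longer chain of $A'$. So the roots of $A'+A''$ are just the roots of $A'$, and
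$$
\lambda(E'')=\lambda(A'). \tag{3}
$$

Subtracting (3) from (2) gives $\lambda(E')-\lambda(E'')=\lambda(A)>0$. Dividing (1) by this number gives the formula. ∎

## 4. Proof of Theorem 1

**Lemma 5** (Lovász). *If nonempty posets $A$ and $B$ satisfy $\hom(Z,A)=\hom(Z,B)$ for every connected digraph $Z$, then $A\cong B$.*

*Proof.* Multiplying over components extends the equality to all digraphs $Z$. Let $\operatorname{inj}(Z,X)$ count the injective homomorphisms. Sorting homomorphisms by their fibres gives
$$
\hom(Z,X)=\sum_{\pi}\operatorname{inj}(Z/\pi,X).
$$
Here $\pi$ runs over the partitions of the vertex set of $Z$, and $Z/\pi$ is obtained by identifying the vertices in each block. One term is $\operatorname{inj}(Z,X)$, and all the others involve smaller digraphs. By induction on $|Z|$, we get $\operatorname{inj}(Z,A)=\operatorname{inj}(Z,B)$ for all $Z$.

Taking $Z=(A,\le)$ and $Z=(B,\le)$ gives injective order-preserving maps $A\to B$ and $B\to A$. So $A$ and $B$ have equally many elements and equally many pairs $p\le q$. Either map is therefore an isomorphism. ∎

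*Proof of Theorem 1.* Let $A^A\cong B^B$. The constant maps form a copy of $A$ in $A^A$, and the order is pointwise, so $A^A$ is an antichain exactly when $A$ is. Thus both or neither of $A$ and $B$ are antichains.

If both are, then $|A|^{|A|}=|B|^{|B|}$. Since $n^n$ is strictly increasing for $n\ge1$, we get $|A|=|B|$ and $A\cong B$.

If neither is, Theorem 2 gives $\hom(Z,A)=\hom(Z,B)$ for every connected $Z$, because the right side of the formula depends only on $Z$ and the isomorphism type of $E$. By Lemma 5, $A\cong B$. ∎

## 5. Comparison with the earlier proofs

| Ingredient | [6] | [7, §3] | [7, §4] | Here |
|---|:-:|:-:|:-:|:-:|
| Longest chains in products and powers | ✓ | ✓ | ✓ | ✓ |
| Elements with one lower cover (our $L$) | | ✓ | ✓ | ✓ |
| Homomorphism counts | | ✓ | ✓ | ✓ |
| Unique factorization and normal forms | ✓ | | | |
| An ordering of isomorphism types | ✓ | | | |
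| A cancellation lemma for products | ✓ | ✓ | | |
| Rational combinations of posets and averaging | | ✓ | | |
| Exact multiplicities of intervals | | ✓ | ✓ | |
| Separate recovery of the height and size of $A$ | | | ✓ | |

Lemmas 3–5 correspond to the preliminaries that the two short proofs share [7, §2]. They use only the bottom ends of longest chains, and the equivalence $(*)$ replaces the analysis of lower covers of maps. Everything that follows those preliminaries in either short proof is replaced by the three integer equations (1)–(3).

## References

1. D. Duffus, *Powers of ordered sets*, Order **1** (1984), 83–92.
2. D. Duffus and I. Rival, *A logarithmic property for exponents of partially ordered sets*, Canad. J. Math. **30** (1978), 797–807.
3. D. Duffus and R. Wille, *A theorem on partially ordered sets of order-preserving mappings*, Proc. Amer. Math. Soc. **76** (1979), 14–16.
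4. J. D. Farley, *Does the endomorphism poset $P^P$ determine whether a finite poset $P$ is connected? An issue Duffus raised in 1978*, Math. Bohem. **148** (2023), 435–446.
5. J. D. Farley, *Does the endomorphism ordered set of a finite ordered set determine the ordered set? The cases of height 1 and "trebled" ordered sets*, arXiv:2609.38532 (2026).
6. J. D. Farley and G. Grätzer, *The $A^A$ problem for finite ordered sets*, arXiv:2610.20817 (2026).
7. G. Grätzer, *Two short proofs of the $A^A$ theorem*, arXiv:2610.20802 (2026).
8. G. Grätzer, *Generalizing the $A^A$ problem for finite ordered sets*, arXiv:2610.03986 (2026).
9. L. Lovász, *Operations with structures*, Acta Math. Acad. Sci. Hungar. **18** (1967), 321–328.
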